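\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Tor}{\mathbb T}
\newcommand{\TT}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\Nn}{\mathcal N}
\newcommand{\SRB}{\mathrm{SRB}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf An elementary proof of the analyticity of the SRB measure\\
of a lattice of coupled Anosov diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\bf Abstract\end{center}
{\small\sl\noindent
Bonetto, Falco and Giuliani proved that the SRB measure of a $d$-dimensional
lattice of weakly coupled cat maps has a thermodynamic limit, and that this
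limit is analytic in the coupling. We derive their theorem from a single
inequality: in a weighted $\ell^1$ norm on Fourier coefficients, one step of
the dynamics contracts every nonconstant Fourier mode, uniformly in the volume
and for complex values of the coupling. No conjugation, Markov partition or
cluster expansion is needed.}

\section{Introduction and Main Results}\label{s1}

SRB measures serve as models of stationary states out of equilibrium
\cite{GC95}. Lattices of weakly coupled hyperbolic maps are among the few
systems in which one can follow these measures as the number of degrees of
freedom tends to infinity. For coupled cat maps, Bonetto, Falco and Giuliani
\cite{BFG04} showed that the limiting measure is an analytic function of the
coupling. The purpose of this paper is to give a short proof of their theorem.

Let us recall the model. Let $\Tor^2=\RR^2/2\pi\ZZ^2$ and
\[
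A=\begin{pmatrix}1&1\\1&2\end{pmatrix}.
\]
This symmetric matrix has orthonormal eigenvectors $v_+,v_-$, with eigenvalues
$\lambda^{-1}$ and $\lambda=(3-\sqrt5)/2<1$ respectively. The phase space is
$\TT=(\Tor^2)^{\ZZ^d}$, on which the translations act by
$(\rho^\xi\psi)_\eta=\psi_{\eta+\xi}$. We write $nn(\xi)$ for the set made of
$\xi$ and its $2d$ nearest neighbors. The coupling is given by a real analytic
function $g:\TT\to\RR^2$ of the variables $\psi_\eta$, $\eta\in nn(0)$, and
the dynamics is
\begin{equation}\label{model}
(S_\e\psi)_\xi=A\psi_\xi+\e f^\xi(\psi)\quad {\rm mod}\ 2\pi,
\qquad f^\xi=g\circ\rho^\xi .
\end{equation}

For $N\ge1$ let $V_N=\{-N,\dots,N\}^d$. We identify $\TT_N=(\Tor^2)^{V_N}$
with the set of configurations of period $2N+1$ in each direction, and call
$S_{\e,N}$ the restriction of $S_\e$ to this invariant set. The index $N$ will
often be omitted. Let $\av F$ be the average of $F$ with respect to the
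normalized Lebesgue measure on $\TT_N$. The {\it SRB measure} is defined by
\begin{equation}\label{srb}
\mu_N^{\SRB}(F)=\lim_{n\to\infty}\frac1n\sum_{t=0}^{n-1}
\av{F\circ S_{\e,N}^t},\qquad F\in C(\TT_N),
\end{equation}
provided the limit exists and is an ergodic measure. A {\it local observable}
is a continuous function on $\TT$ that depends on finitely many sites.

The rigorous study of such systems began with Bunimovich and Sinai \cite{BS88}
for expanding maps and with Pesin and Sinai \cite{PS91} for hyperbolic ones.
In the hyperbolic case the thermodynamic limit is constructed in \cite{JP98},
and its smooth dependence on the coupling is studied in \cite{JdL00,BKL05}.
These works represent the SRB measure as a Gibbs state of a spin system on
$\ZZ^{d+1}$. So does \cite{BFG04}, where tree expansions for the conjugation
and for the unstable directions produce exponentially decaying potentials,
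which are then handled by a decimation and a cluster expansion. For {\it
expanding} maps there are also treatments by transfer operators
\cite{BK95,FR00,Ru02,KL06}. The result of \cite{BFG04} is the following.

\medskip\noindent
{\bf Theorem}: {\it There is $\e_0>0$, depending only on $g$, such that
$\mu_N^{\SRB}$ exists for all $N\ge 1$ and all real $|\e|\le\e_0$, and such
that for every local observable $\OO$:
\begin{description}
\item[\rm(1)] the limit
$\mu^{\SRB}(\OO)=\lim_{N\to\infty}\mu_N^{\SRB}(\OO)$ exists, uniformly in
$\e\in[-\e_0,\e_0]$;
\item[\rm(2)] if $\OO$ is analytic, then $\e\mapsto\mu^{\SRB}(\OO)$ extends
holomorphically to a disc $|\e|<\e_0(\OO)$, with $\e_0(\OO)>0$.
\end{description}}

The proof gives explicit radii, and $\e_0(\OO)$ depends on $\OO$ only through
the width of its strip of analyticity. It also shows that $\mu_N^{\SRB}$ is
mixing and describes the time averages of Lebesgue almost every point.

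The idea is to follow a Fourier mode $e^{ik\cdot\psi}$ for one time step. With
a suitable weight on the frequencies, the uncoupled map multiplies its norm by
at most $e^{-c|k|}$, while the coupling multiplies it by at most
$e^{C|\e||k|}$. Both exponents are sums over the sites, and $c$ and $C$ do not
depend on the volume. So for small $\e$ every nonconstant mode is contracted,
and in an $\ell^1$ norm this suffices to bound the operator.

The weight is the one introduced by Faure and Roy \cite{FR06}, who used it in
a Hilbert norm to obtain a trace class operator for a single perturbed cat
map. Norms of $\ell^1$ type on Fourier coefficients have a precedent in the
work of Holley and Stroock on stochastic Ising models \cite{HS76}. Rugh's
Banach algebra approach to coupled expanding maps \cite{Ru02} is also close in
spirit. What we add is the observation that the weight of \cite{FR06}, summed
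over the sites and used in an $\ell^1$ norm, gives a strict contraction modulo
constants, uniformly in $N$.

In section \ref{s2} we prove the contraction, and in section \ref{s3} we
deduce the Theorem. These two sections form the whole proof and use no result
from hyperbolic dynamics. In \cite{BFG04} an appendix sketches the extension
to a nonlinear uncoupled map. We prove that extension in Appendix \ref{a1},
which is not needed for the Theorem. We do not discuss the applications to
large deviations given in \cite{BFG04}.

\section{The Dynamics in Fourier Space}\label{s2}

\subsection{Two Norms}

For $k=(k_\xi)\in(\ZZ^2)^{V_N}$ let
$e_k(\psi)=\exp(i\sum_\xi k_\xi\cdot\psi_\xi)$ and
\[
|k|_\pm=\sum_{\xi\in V_N}|k_\xi\cdot v_\pm|,\qquad |k|=|k|_++|k|_- .
\]
Since $v_\pm$ are orthonormal, $|k|\ge1$ for $k\ne0$. Given $a>0$ and a formal
Fourier series $F=\sum_k\hat F_ke_k$, we set $\av F=\hat F_0$ and
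\begin{equation}
|F|_a=\sum_k|\hat F_k|\,e^{a|k|},\qquad
\|F\|_a=\sum_k|\hat F_k|\,e^{a(|k|_--|k|_+)} .
\end{equation}
Let $\BB_a$ be the Banach space of formal series with $\|F\|_a<\infty$. We
have $|\av F|\le\|F\|_a\le|F|_a$. Replacing $k$ by $k+m$ changes each of $|k|$
and $|k|_--|k|_+$ by at most $|m|$, so that
\begin{equation}\label{prod}
|HF|_a\le|H|_a|F|_a,\qquad \|HF\|_a\le|H|_a\|F\|_a .
\end{equation}

A local analytic function $F$ has exponentially decaying Fourier coefficients.
Hence $|F|_a<\infty$ for small $a$, and $|F|_a$ is the same for all $N$ such
that $V_N$ contains the sites on which $F$ depends. In particular we can fix
$r,G>0$ with $|g\cdot v_\pm|_r\le G$. For $0<a\le r$ we put
\begin{equation}\label{const}
\e_a=\frac{a(1-\lambda)}{2G},\qquad \theta=e^{-a(1-\lambda)/2}<1 .
\end{equation}
These numbers do not depend on $N$.

\subsection{Contraction of the Fourier Modes}

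Write $(Ak)_\xi=Ak_\xi$ and $k\cdot f=\sum_\xi k_\xi\cdot f^\xi$. For complex
$\e$ define
\begin{equation}
U_\e e_k=e_{Ak}\,\exp(i\e\,k\cdot f).
\end{equation}
For real $\e$ this is $e_k\circ S_\e$. We estimate the two factors separately.
Since $|Ak|_-=\lambda|k|_-$, $|Ak|_+=\lambda^{-1}|k|_+$ and
$\lambda^{-1}-1\ge1-\lambda$,
\begin{equation}\label{gain}
\|e_{Ak}\|_a\le e^{-a(1-\lambda)|k|}\,\|e_k\|_a .
\end{equation}
Since $k\cdot f=\sum_{\xi,\pm}(k_\xi\cdot v_\pm)(f^\xi\cdot v_\pm)$ and
$|f^\xi\cdot v_\pm|_a\le G$,
\begin{equation}\label{loss}
|k\cdot f|_a\le G|k|,\qquad\hbox{so that}\qquad
|\exp(i\e\,k\cdot f)|_a\le e^{|\e|G|k|} .
\end{equation}
Multiplying these bounds by means of \eqref{prod}, we obtain
$\|U_\e e_k\|_a\le\theta^{|k|}\|e_k\|_a$ for all complex $|\e|\le\e_a$. As the
norm is a weighted $\ell^1$ norm, $U_\e$ extends by linearity to an operator
of norm one on $\BB_a$, and
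\begin{equation}\label{key}
\boxed{\ U_\e1=1,\qquad \|U_\e F\|_a\le\theta\|F\|_a\quad\hbox{if }\av F=0 .\ }
\end{equation}
This is the inequality on which the proof rests.

The operator $U_\e$ is holomorphic in $\e$. Indeed the coefficient of $\e^j$
maps $e_k$ to $e_{Ak}(ik\cdot f)^j/j!$. By \eqref{gain}, \eqref{loss} and
$x^j/j!\le e^x$, its operator norm is at most
$\sup_{t\ge0}e^{-a(1-\lambda)t}(Gt)^j/j!\le(2\e_a)^{-j}$.

\subsection{Iteration}\label{ss2.3}

Let $F\in\BB_a$ and $|\e|\le\e_a$. Write $U_\e^nF=c_n+R_n$, with $c_n$
constant and $\av{R_n}=0$. By \eqref{key},
\[
|c_{n+1}-c_n|+\|R_{n+1}\|_a=\|U_\e R_n\|_a\le\theta\|R_n\|_a .
\]
Thus $\|R_n\|_a\le\theta^n\|F\|_a$ and
$|c_{n+1}-c_n|\le\|R_n\|_a-\|R_{n+1}\|_a$. Summing, we see that $c_n$ has a
limit $\ell_{\e,N}(F)$, at distance at most $\|R_n\|_a$ from $c_n$. Therefore
\begin{equation}\label{conv}
|\av{U_\e^nF}-\ell_{\e,N}(F)|\le\|U_\e^nF-\ell_{\e,N}(F)\|_a
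\le2\theta^n\|F\|_a .
\end{equation}
As a uniform limit of holomorphic functions, $\ell_{\e,N}(F)$ is holomorphic
in $|\e|<\e_a$.

Finally, if $\e$ is real and $F\in\BB_a$ is a smooth function, then
\begin{equation}\label{ident}
U_\e^nF=F\circ S_\e^n .
\end{equation}
Indeed $\sum_k\hat F_k\,U_\e e_k$ converges to $F\circ S_\e$ uniformly and to
$U_\e F$ in $\BB_a$, and each Fourier coefficient is continuous for both kinds
of convergence. So $U_\e F=F\circ S_\e$ is again a smooth element of $\BB_a$,
and we can iterate.

\section{Analyticity of the SRB Measure}\label{s3}

\subsection{Finite Volume}\label{ss3.1}

Set $\e_0=\e_r$, take $a=r$, and let $\e\in[-\e_0,\e_0]$. By \eqref{conv} and
\eqref{ident}, $\av{F\circ S_\e^n}$ converges for every trigonometric
polynomial $F$, and hence by density for every continuous $F$. So the limit
\eqref{srb} exists, even without the average over $t$, and it is an invariant
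probability measure $\mu_N^{\SRB}$.

To check ergodicity, let $F,H$ be trigonometric polynomials with
$\mu_N^{\SRB}(F)=0$. By \eqref{prod}, \eqref{conv} and \eqref{ident}, for all
$t,n\ge0$,
\begin{equation}\label{mix}
|\av{(H\circ S_\e^t)(F\circ S_\e^{t+n})}|=|\av{U_\e^t(H\,U_\e^nF)}|
\le2\theta^n|H|_r\|F\|_r .
\end{equation}
Letting $t\to\infty$ shows that $\mu_N^{\SRB}$ is mixing, hence ergodic.

\medskip\noindent
{\bf Remark} With $H=\bar F$, eq.~\eqref{mix} gives
$\av{|n^{-1}\sum_{t<n}F\circ S_\e^t|^2}=O(1/n)$. These time averages thus tend
to $0$ Lebesgue almost everywhere along $n=j^2$, and then along all $n$
because $F$ is bounded. By density, the time averages of every continuous
function converge to its $\mu_N^{\SRB}$-mean for Lebesgue almost every
initial point.

\subsection{The Thermodynamic Limit}\label{ss3.2}

Let $\OO$ be analytic and depend only on the sites in $V_M$, $M\ge1$. Choose
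$a\le r$ with $|\OO|_a<\infty$. For real $|\e|\le\e_a$ we have
$\mu_N^{\SRB}(\OO)=\ell_{\e,N}(\OO)$, since both are the limit of
$\av{\OO\circ S_\e^n}$.

The function $\OO\circ S_\e^n$ depends only on the sites in $V_{M+n}$. Hence
$\av{U_\e^n\OO}$ is the same for all $N\ge M+n$. This holds for real $\e$ by
\eqref{ident}, and then for complex $\e$ by the identity theorem. Using
\eqref{conv} with $n=N-M$ in the volumes $V_N$ and $V_{N'}$, we get
\begin{equation}\label{thermo}
|\ell_{\e,N}(\OO)-\ell_{\e,N'}(\OO)|\le4\,\theta^{N-M}|\OO|_a,
\qquad N'\ge N\ge M,\quad|\e|\le\e_a .
\end{equation}
So $\ell_{\e,N}(\OO)$ converges uniformly on the disc, and its limit is a
holomorphic extension of $\mu^{\SRB}(\OO)$. This proves (2), with
$\e_0(\OO)=\e_a$.

If $\OO$ is a trigonometric polynomial we may take $a=r$, and \eqref{thermo}
gives (1). Any local observable is a uniform limit of trigonometric
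polynomials, and the $\mu_N^{\SRB}$ are probability measures. Hence (1) holds
for every local observable, with the same $\e_0$. The Theorem is proved.
\hfill$\square$

\medskip\noindent
{\bf Remark} If $g$ depends on the sites of a larger box $V_R$, the proof is
the same, with $N\ge R$ and with $M+Rn$ in place of $M+n$.

\appendix
\section{Nonlinear Uncoupled Dynamics}\label{a1}

\noindent
{\bf Theorem A1}: {\it Let $s$ be a real analytic Anosov diffeomorphism of
$\Tor^2$. The Theorem remains true, with $\e_0$ depending on $s$ and $g$, if
$A\psi_\xi$ is replaced by $s(\psi_\xi)$ in \eqref{model}.}

\medskip
We use one classical fact about the single map $s$. It is topologically mixing
\cite{Ma74}, and therefore it has an invariant probability measure $\nu$ such
that
\begin{equation}\label{classical}
\av{H\,(F\circ s^n)}\longrightarrow\av H\,\nu(F)
\qquad\hbox{for all }F,H\in C(\Tor^2),
\end{equation}
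see \cite{Si72,Ru76} or \cite{GL06}.

The stable and unstable directions now vary from point to point, so the weight
must depend on position as well as frequency. Such weights appear in
\cite{FRS08}. Combining them with a Fourier--Bros--Iagolnitzer (FBI) transform
to treat analytic Anosov maps is an idea we take from J\'ez\'equel
\cite{Je22}. We prove directly the few estimates that we need, and then
recover \eqref{key} on the lattice.

\subsection{A Norm for One Site}

Here $|\cdot|$ is the Euclidean norm, $\omega_p=(1+|p|^2)^{1/2}$, and $s$ is
lifted to $\RR^2$. For $p\in\RR^2$ and $F\in C^\infty(\Tor^2)$ define the
entire periodic function
\[
F_p(x)=\int_{\RR^2}K_p(x-w)F(w)\,dw,\qquad
K_p(u)=\frac1{(2\pi)^2}\Big(1+\frac{i\,u\cdot p}{2\omega_p}\Big)
e^{ip\cdot u-\omega_p\,u\cdot u/2}.
\]
A Gaussian integral gives $F_p=\sum_m\chi_p(m)\hat F_me_m$, where
\[
\chi_p(m)=\frac1{2\pi\omega_p}
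\Big(1-\frac{(p-m)\cdot p}{2\omega_p^2}\Big)e^{-|p-m|^2/2\omega_p}.
\]
Separating the region $|p|\le2\omega_m$, one finds
$\int|\chi_p(m)|dp=O(\omega_m^3)$. Moreover $\chi_p(m)\,dp$ is the pullback of
the standard Gaussian probability by $p\mapsto(p-m)\omega_p^{-1/2}$. This map
has degree one, since $(p-m)\omega_p^{-t/2}$, $0\le t\le1$, is a proper
homotopy to a translation. Hence $\int\chi_p(m)\,dp=1$, and
\begin{equation}\label{inv}
F=\int_{\RR^2}F_p\,dp ,
\end{equation}
with absolute and uniform convergence of all derivatives. This is a standard
FBI inversion formula, see \cite{Sj82}.

Let $u_+(x),u_-(x)$ be unit vectors, in an adapted metric, along the unstable
and stable directions. They are defined up to sign, and
\[
E(x,p)=|p\cdot u_-(x)|-|p\cdot u_+(x)|
\]
is continuous. As in \eqref{gain}, there is $c>0$ such that
$E(w,Ds(w)^Tp)\le E(s(w),p)-c|p|$. Let $L\ge1$ bound both $\|Ds\|$ and the
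Lipschitz constant of $E(x,\cdot)$, and put $\gamma=c/(4+4L)$. Given
$p,q\in\RR^2$ write
\[
\Delta(w)=Ds(w)^Tp-q,\qquad\Omega=\omega_p+\omega_q .
\]
Since $\Omega\le2+(1+L)|p|+|\Delta|$, we have, with $c_1=L+8\gamma$,
\[
E(w,q)-E(s(w),p)\le L|\Delta|-c|p|\le-4\gamma\Omega+c_1|\Delta|+c_1 .
\]
Now $c_1|\Delta|\le\gamma\Omega+\kappa|\Delta|^2/\Omega$ for
$\kappa=\max(1,c_1^2/4\gamma)$. By uniform continuity there is $c_2$ with
$E(x,q)-E(w,q)\le(\gamma+c_2|x-w|^2)\omega_q$. Adding up,
\begin{equation}\label{escape}
E(x,q)-E(s(w),p)\le-2\gamma\Omega+\kappa\frac{|\Delta(w)|^2}{\Omega}
+c_2|x-w|^2\omega_q+c_1 .
\end{equation}

For small $a>0$ put $b=2\kappa L^2a$ and define
\[
\Nn_p(F)=\sup_{x\in\RR^2,\ |y|\le b}|F_p(x+iy)|\,e^{p\cdot y+aE(x,p)},
\qquad\|F\|=\sup_p\Nn_p(F).
\]
Let $\DD$ be the space of smooth $F$ with $\|F\|<\infty$. It contains the
constants, because $\chi_p(0)=O(e^{-|p|/2})$. Below, $O(\cdot)$ and $o(\cdot)$
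refer to $a\to0$ and are uniform in all other variables, while $C$ denotes
constants that depend only on $s$ and $a$. Computing the Fourier coefficients
of $F_p$ on the torus shifted by $y=bp/|p|$, we get
$|\chi_p(m)\hat F_m|\le e^{b|m|-(b-aL)|p|}\|F\|$. Since $b>aL$, integration in
$p$ gives
\begin{equation}\label{coef}
|\hat F_m|\le Ce^{b|m|}\|F\| .
\end{equation}

\subsection{The Uncoupled Map}

For $k\in\ZZ^2$ and $\alpha\in\NN^2$, with $|\alpha|=\alpha_1+\alpha_2$, let
$T_{k,\alpha}F=e_k\,(\partial^\alpha F\circ s)/\alpha!$ and $T=T_{0,0}$. We
claim that, for every sufficiently small $a$,
\begin{equation}\label{smooth}
\|T_{k,\alpha}F\|\le Ce^{b|k|}a^{-2|\alpha|}
\int_{\RR^2}e^{-a\gamma|p|}\Nn_p(F)\,dp .
\end{equation}
Fix $p,q$ and a complex vector $z$ with $|z_1|,|z_2|\le a^2$, and set
$\Psi(w)=e_k(w)F_p(s(w)+z)$. In the integral that defines $\Psi_q(x+iy)$,
$|y|\le b$, we move the contour to $w+iv(w)$, where
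\[
v(w)=\kappa a\,\Delta(w)/\Omega .
\]
This is allowed because $|v|\le\kappa La$ and the integrand is holomorphic,
with Gaussian decay, in a strip independent of $a$. The Jacobian is $1+O(a)$.
On the new contour
\[
s(w+iv)+z=s(w)+iDs(w)v+O(a^2),
\]
and the imaginary part has norm at most $b/2+O(a^2)\le b$. Using the uniform
continuity of $E$, we obtain
\begin{align*}
|\Psi(w+iv)|&\le e^{b|k|}\Nn_p(F)
\exp\big(-p\cdot Ds(w)v-aE(s(w),p)+o(a)|p|\big),\\
|K_q(x+iy-w-iv)|&\le C(1+|x-w|)
\exp\big(-q\cdot(y-v)-\tfrac12\omega_q|x-w|^2+O(a^2)\omega_q\big).
\end{align*}
Multiply these two bounds by each other and by $e^{q\cdot y+aE(x,q)}$. The
total exponent is
\[
-v\cdot\Delta+a\big[E(x,q)-E(s(w),p)\big]-\tfrac12\omega_q|x-w|^2+o(a)\Omega .
\]
Since $v\cdot\Delta=\kappa a|\Delta|^2/\Omega$, eq.~\eqref{escape} shows that
for small $a$ this is at most $-a\gamma\Omega-\frac14|x-w|^2+ac_1$.
Integrating in $w$ gives $\Nn_q(\Psi)\le Ce^{b|k|-a\gamma|p|}\Nn_p(F)$. Now
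$T_{k,\alpha}F_p$ is the coefficient of $z^\alpha$ in $\Psi$, so Cauchy's
estimate and \eqref{inv} prove \eqref{smooth}.

Next we show that the powers of $T$ decay exponentially on
$\DD_0=\{F\in\DD:\nu(F)=0\}$. In \eqref{smooth} the contribution of large $p$
is a small multiple of $\|F\|$. For $p$ in a bounded set, $\chi_p(m)$ has
Gaussian decay in $m$, so by \eqref{coef} the contribution of large $m$ to
$\Nn_p(F)$ is also a small multiple of $\|F\|$. Hence there is $R$ such that
\begin{equation}\label{LY}
\|TF\|\le\tfrac14\|F\|+C\max_{|m|\le R}|\hat F_m| .
\end{equation}
For $F\in\DD_0$ each Fourier coefficient of $T^nF$ tends to zero by
\eqref{classical}, and then $\|T^nF\|\to0$ by \eqref{LY}.

The map $F\mapsto(\hat F_m)_{|m|\le R}$ sends the unit ball of $\DD_0$ to a
bounded set of a finite dimensional space. By \eqref{LY} the ball therefore
contains $F^1,\dots,F^J$ such that each of its elements $F$ satisfies
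$\|T(F-F^j)\|\le\frac34$ for some $j$. If $M_n$ is the norm of $T^n$ on
$\DD_0$, it follows that
\[
M_{n+1}\le\tfrac34M_n+\max_j\|T^{n+1}F^j\| .
\]
Thus $M_n\to0$. By submultiplicativity there is $\theta<1$, which replaces the
$\theta$ of \eqref{const}, such that $\sum_n\theta^{-n}M_n<\infty$. The
functional $\nu$ is bounded on $\DD$, because
$\nu(F)=\av F+\sum_{n\ge0}\av{T^n(TF-F)}$ and $TF-F\in\DD_0$.

Choose $C_0$ with $|\av F|\le C_0\|F\|$, and pass to the equivalent norm
\[
\|F\|_*=|\nu(F)|+C_0\sum_{n\ge0}\theta^{-n}\|T^n(F-\nu(F))\| .
\]
Then $\|1\|_*=1$, $|\av F|\le\|F\|_*$ and, for some $C_1\ge1$,
\begin{equation}\label{site}
\|TF\|_*\le\theta\|F\|_*\quad(F\in\DD_0),\qquad
\|T_{k,\alpha}F\|_*\le C_1e^{b|k|}a^{-2|\alpha|}\|F\|_*\quad(F\in\DD).
\end{equation}

\subsection{The Lattice}

We take $a$ so small that also $b\le r$. We decompose functions according to
the set of sites on which they depend. This is Hoeffding's decomposition,
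which is used in a similar way for products of Markov chains in \cite{TT26}.

A {\it monomial} is a function $c\prod_{\xi\in X}F^\xi(\psi_\xi)$, with $c$ a
constant, $X\subset V_N$ and $F^\xi\in\DD_0$. Its {\it weight} is
$|c|\prod_{\xi\in X}\|F^\xi\|_*$. Let $\DD_N$ consist of the sums of series of
monomials that have finite total weight and converge absolutely in every $C^l$
norm. For $F\in\DD_N$ let $\|F\|_*$ be the infimum of the total weights. We
write $\nu$ also for the product measure on $\TT_N$. In any such series the
monomials with $X=\emptyset$ add up to $\nu(F)$, so
\begin{equation}\label{split}
\|F\|_*=|\nu(F)|+\|F-\nu(F)\|_*,\qquad|\av F|\le\|F\|_* .
\end{equation}
A product of arbitrary factors $F^\xi\in\DD$ is a sum of monomials of total
weight $\prod_\xi\|F^\xi\|_*$, as one sees by subtracting from each factor its
$\nu$-mean. Since $e_k=T_{k,0}1$ on one site, an analytic observable that
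depends on the sites of $V$ satisfies $\|\OO\|_*\le C_1^{|V|}|\OO|_b$,
whatever $N$ is.

The Taylor series in $\e$ of $F\circ S_\e$ is $UF=\sum_j\e^jU_jF$, where
\[
U_jF=\sum_{|\alpha|=j}f^\alpha\,\frac{\partial^\alpha F}{\alpha!}\circ S_0,
\qquad\alpha\in(\NN^2)^{V_N},\qquad f^\alpha=\prod_\xi(f^\xi)^{\alpha_\xi}.
\]
Let $F$ be a monomial on $X$ of weight $W$. Only the $\alpha$ supported in $X$
contribute. For such $\alpha$ let $Y$ be the union of the sets $nn(\xi)$ with
$\alpha_\xi\ne0$, so that $|Y|\le(2d+1)|\alpha|$. By \eqref{prod},
$f^\alpha=\sum_kc_ke_k$, with $k$ supported in $Y$ and
$\sum_k|c_k|e^{b|k|}\le(2G)^{|\alpha|}$. Setting $F^\xi=1$ outside $X$, the
term of index $\alpha$ equals
\[
c\sum_kc_k\prod_{\xi\in V_N}T_{k_\xi,\alpha_\xi}F^\xi .
\]
We apply the first bound in \eqref{site} on $X\setminus Y$ and the second one
on $Y$. This writes the term as a series of monomials of total weight at most
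\begin{equation}\label{term}
\theta^{|X|}B^{|\alpha|}W,\qquad B=2Ga^{-2}(C_1/\theta)^{2d+1}.
\end{equation}
Convergence in every $C^l$ is preserved. Indeed, for fixed $N$ and $j$ there
are finitely many $\alpha$, the $c_k$ decay exponentially, and taking a
$\nu$-mean in one variable is bounded on $C^l$. So $U_j$ maps $\DD_N$ to
itself.

Redefine $\e_a>0$ by $(1-B\e_a)^2=\theta^{1/2}$, with $B\e_a<1$. Multiplying
\eqref{term} by $\e_a^{|\alpha|}$ and summing over $\alpha\in(\NN^2)^X$ gives
$\theta^{|X|/2}W$. Let $U$ act on power series $F=\sum_j\e^jF_j$ with
coefficients in $\DD_N$, normed by $\|F\|_*=\sum_j\e_a^j\|F_j\|_*$. We have
proved that $U$ fixes the scalar series, and that
\[
\|UF\|_*\le\theta^{1/2}\|F\|_*\qquad\hbox{if }\nu(F)=0 .
\]
This is the analogue of \eqref{key}. By \eqref{split}, the computation leading
to \eqref{conv} applies with $\nu(R_n)=0$ in place of $\av{R_n}=0$. It gives a
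scalar series $\ell_{\e,N}(F)$, absolutely convergent for $|\e|\le\e_a$, such
that
\[
\|U^nF-\ell_{\e,N}(F)\|_*\le2\theta^{n/2}\|F\|_* .
\]
On that disc the same bound holds for $|\av{U^nF}-\ell_{\e,N}(F)|$.

If $\OO$ is analytic with $|\OO|_b<\infty$, then $\av{U^n\OO}$ is the Taylor
series at $0$ of $\e\mapsto\av{\OO\circ S_\e^n}$. This function is real
analytic on all of $\RR$, so it equals the sum of the series on
$[-\e_a,\e_a]$. This replaces \eqref{ident}.

It remains to recover \eqref{mix}. Multiplying $UF$ by a fixed $e_m$ only adds
the support of $m$ to $Y$ and a factor $e^{b|m|}$ to \eqref{term}. Hence
$\|H\,UF\|_*\le C_H\|F\|_*$ for every trigonometric polynomial $H$. For a
trigonometric polynomial $F$ and $n\ge1$, the series
\[
U^t\big(H\,(U^nF-\ell_{\e,N}(F))\big)
=U^t\big(H\,U(U^{n-1}F-\ell_{\e,N}(F))\big)
\]
therefore has norm at most a constant times $\theta^{n/2}$, uniformly in $t$.
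We take its Lebesgue average and identify $\av{U^t(H\,U^nF)}$ and $\av{U^tH}$
with their values for real $\e$ as above. This gives \eqref{mix}, with a
different constant and with $\theta^{n/2}$ in place of $\theta^n$.

Section \ref{s3} can now be repeated. For the existence of $\mu_N^{\SRB}$ and
for (1) we fix one admissible $a$ and put $\e_0=\e_a$. For (2) we choose an
admissible $a$ with $|\OO|_b<\infty$ and put $\e_0(\OO)=\min(\e_a,\e_0)$. This
proves Theorem A1.\hfill$\square$

\end{document}
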